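\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ret}{\trianglelefteq}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\For}{\mathcal{F}}
\newcommand{\play}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title{The complexity of type retraction over one atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple type is a retract of another when $\lambda$-terms can code it into the other and decode it again, up to $\beta\eta$-equality. We prove that this relation is NP-complete for types over one atom. The best earlier upper bound known to us is exponential space. The proof introduces routings, which are families of positions in the game of sequential algorithms. A retraction exists precisely when a routing does, and any routing can be replaced by one of polynomial size. The problem is NP-hard at rank three and polynomial below that rank. The same results hold for retractions by closed terms.
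\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When can the values of one type be stored in another and recovered without loss, and how hard is it to tell? In the simply typed $\lambda$-calculus the question has a precise form. A type $\rho$ is a \emph{retract} of $\tau$, written $\rho\ret\tau$, if there are terms $F:\rho\to\tau$ and $G:\tau\to\rho$, possibly with free variables, such that $G\circ F$ is $\beta\eta$-equal to the identity. We call $F$ the coder and $G$ the decoder. Throughout this paper types are built from a single atom $o$.

One might expect an easy answer. Bruce and Longo~\cite{BL} introduced the relation for $\beta$-equality, where it amounts to adding dummy arguments. With $\eta$ it is much less tame. De'Liguoro, Piperno, and Statman~\cite{DPS} axiomatised the retractions given by affine terms, which use each variable at most once. Affine retraction is in NP by work of Regnier and Urzyczyn~\cite{RU}, and Schubert~\cite{Sch} showed it to be NP-complete. For unrestricted terms, Padovani~\cite{Pad} proved decidability. Stirling~\cite{Sti} later analysed the interaction of coder and decoder by games, and presented tableau systems with an exponential space decision procedure. As far as we know that bound has not been improved, and the complexity of the problem has remained open.

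A small program shows what unrestricted terms can do. Write $[A_1,\ldots,A_k]$ for $A_1\to\cdots\to A_k\to o$, and $N_k$ for $[o,\ldots,o]$ with $k$ arguments. Thus $N_2$ is the type of Booleans, with the two projections $\pi_1,\pi_2$ as truth values. A table $\vec c=c_1c_2c_3c_4$ can be stored as a function of two Booleans in two ways:
\[
h_1=\lambda st.\,s\,(t\,c_1c_2)(t\,c_3c_4),
\qquad
h_2=\lambda st.\,t\,(s\,c_1c_3)(s\,c_2c_4).
\]
In both cases the list $\mathrm{tab}(h)=(h\pi_1\pi_1)(h\pi_1\pi_2)(h\pi_2\pi_1)(h\pi_2\pi_2)$ recovers the table. Now put
\begin{align*}
F&=\lambda xg.\,x\,(\lambda\vec c.\,g\,h_1)(\lambda\vec c.\,g\,h_2),\\
G&=\lambda fz_1z_2.\,f\bigl(\lambda h.\,h\,(\lambda ab.\,z_1\,\mathrm{tab}(h))(\lambda ab.\,z_2\,\mathrm{tab}(h))\bigr).
\end{align*}
A calculation gives $G(Fx)=x$, so that $[N_4,N_4]\ret[[[N_2,N_2]]]$.

Here every Boolean argument is needed to address the table. The extra bit, which selects $z_1$ or $z_2$, is carried by the \emph{order} in which the arguments are read. At higher types there are orders of reading orders of reading, and the number of observable behaviours can grow as a tower of exponentials. Nevertheless short certificates exist. Let the \emph{rank} of $o$ be $0$, and let the rank of any other type be one more than the largest rank of its arguments.

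\begin{theorem}\label{thm-main}
For types over one atom, deciding $\rho\ret\tau$ is NP-complete. It is NP-hard when both types have rank three, and it is decidable in polynomial time when $\tau$ has rank at most two. The same statements hold when coder and decoder are required to be closed.
\end{theorem}

We regard a type as a protocol by which a term exchanges messages with its arguments. The protocol is that of the sequential algorithms of Berry and Curien~\cite{BC}, with the error values of Cartwright, Curien, and Felleisen~\cite{CCF}. Its close relationship to the pure $\lambda$-calculus with ground constants is known; see Laird~\cite{Lai}. We reprove the facts that we need about it. The idea of treating a retraction one argument at a time, with several arguments of $\rho$ sharing an argument of $\tau$, appears in~\cite{Pad} and~\cite{Sti}, although we use no result of those papers. Our contribution is a combinatorial description of retractions, by what we call routings, and a procedure which shortens routings:
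\[
\text{retraction}\quad\Longleftrightarrow\quad
\text{routing}\quad\Longleftrightarrow\quad
\text{routing of polynomial size}.
\]

\paragraph*{Outline of the paper.}
Section~\ref{sec-game} describes the game on a type and relates its strategies to terms. Section~\ref{sec-routing} introduces routings and proves the first equivalence. Section~\ref{sec-short} proves the second. Section~\ref{sec-complexity} deduces the upper bound, gives the matching lower bound, and treats closed terms.

\section{The game on a type}\label{sec-game}

In this section we associate a finite game with each type. We view $[A_1,\ldots,A_k]$ as a rooted tree with immediate subtrees $A_i$, so that rank is height. The \emph{size} of a type is its number of nodes. A node also stands for the type which it spans. Equality of terms is $\beta\eta$-equality, and we use strong normalisation and uniqueness of normal forms freely~\cite{BDS}.

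\subsection{Positions}

By induction on $A=[A_1,\ldots,A_k]$ we define a finite prefix-closed set $\Pos(A)$ of sequences, the \emph{positions} of $A$. Positions of even length are \emph{questions} and those of odd length are \emph{answers}. A \emph{successor} of a position is a position which extends it by one element. Thus $\Pos(A)$ is a tree whose root is the empty question $\varepsilon$.

Let $\For(A)$ be the disjoint union of the trees $\Pos(A_i)$. A position of $A$ is a sequence $x=(x^1,\ldots,x^m)$ of distinct elements of $\For(A)$ such that:
\begin{itemize}
\item for odd $j$, the element $x^j$ is a question, and is either a root or a successor of an earlier element;
\item for even $j$, the element $x^j$ is a successor of $x^{j-1}$.
\end{itemize}
The $x^j$ are the \emph{entries} of $x$. We write $E(x)$ for the set of entries and $|x|$ for $m$. A question $q\in\For(A)$ is \emph{available} at a question $x$ of $A$ if $xq$ is a position. Informally, $x$ records what a function has learnt about its arguments, and $xq$ is its request to learn more.

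We write $\sqsubseteq$ and $\sqsubset$ for the prefix and proper prefix relations within one tree. Two incomparable positions of the same tree \emph{conflict} if their longest common prefix is a question. They are \emph{parallel}, written $x\parallel y$, if that prefix is an answer. Positions in different trees of $\For(A)$ are also called parallel. Extensions of parallel positions are parallel.

\begin{proposition}\label{prop-basic}\leavevmode
\begin{enumerate}
\item The entries of a position form a prefix-closed set without conflicts. In particular, each entry of $x$ is shorter than $x$.
\item If $q$ is available at $x$, the successors of $xq$ are the $xqa$ with $a$ a successor of $q$. The questions available at $xqa$ are the successors of $a$ and the questions other than $q$ available at $x$.
\item Distinct questions available at a question $x$ are parallel. An element $y\notin E(x)$ conflicts with no entry of $x$ if and only if it extends a question available at $x$.
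\end{enumerate}
\end{proposition}

\begin{proof}
The first two parts follow directly from the definition. For the third, let $q$ be available. All proper prefixes of $q$ are entries, and no entry extends $q$. A conflict of $q$ with an entry, or with another available question, would give a conflict between two entries. So $q$ is parallel to the other available questions, and every entry is a proper prefix of $q$ or parallel to it. The latter remains true for extensions of $q$.

Conversely, suppose that $y\notin E(x)$ conflicts with no entry. Its shortest prefix outside $E(x)$ is not an answer, since $x$ would contain a different answer to the same question. That prefix is therefore an available question.
\end{proof}

Suppose that $y$ conflicts with no entry of the question $x$. We write $x[y]$ for $x$ followed by the prefixes of $y$ outside $E(x)$, in increasing order. This is a position by part (3). If $y$ is an answer then $x[y]$ is a question. If $y$ is a question outside $E(x)$ then $x[y]$ is an answer, whose successors are the $x[a]$ with $a$ a successor of $y$.

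\subsection{Strategies}

Free variables of type $o$ will be called \emph{constants}. A term is \emph{plain} if it has no other free variables.

A \emph{strategy} on $A$ is a function $f$ which sends each question $x$ in its domain to a constant or to a successor of $x$. Its domain is required to be the least set containing $\varepsilon$ and all successors of the answers $f(x)$.

A list $\vec g$ of strategies on the arguments of $A$ may be viewed as one function on part of $\For(A)$. The \emph{play} of $f$ against $\vec g$ starts at $x=\varepsilon$. If $f(x)$ is a constant, the play stops with that constant. Otherwise $f(x)=xq$. If $\vec g(q)$ is a constant, the play stops with that constant. If $\vec g(q)$ is an answer $a$, it continues from $xqa$. As $\Pos(A)$ is finite the play stops, and we denote its result by $\play{f}{\vec g}$.

By induction on $A$, say that a plain term $M:A$ \emph{realises} $f$ if $M\vec L=\play{f}{\vec g}$ whenever each $L_i$ realises $g_i$.

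\begin{proposition}\label{prop-real}\leavevmode
\begin{enumerate}
\item Every plain term realises a strategy whose constants are free in the term.
\item Every strategy is realised by a plain term whose constants are values of the strategy.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use induction on the number of variable occurrences, binders excluded, in the long normal form $M$. If $M=\lambda\vec\xi.\,e$ for a constant $e$, take $f(\varepsilon)=e$. Otherwise $M=\lambda\vec\xi.\,\xi_iP_1\cdots P_m$, and each $\lambda\vec\xi.P_j$ realises some $f_j$.

Given strategies $\vec g$ for the variables $\vec\xi$, define a strategy $h_j$ on the type of $P_j$ as follows. To compute $h_j(q)$, run $f_j$ from the start. Answer its questions about $\vec\xi$ by $\vec g$, and answer its other questions as they are answered in $q$. If $f_j$ or $\vec g$ produces a constant, that is $h_j(q)$. If $f_j$ asks a question $d$ of the second kind which is not an entry of $q$, put $h_j(q)=qd$. Then $\play{h_j}{\vec k}=\play{f_j}{\vec g,\vec k}$ for all $\vec k$. So if $\vec L$ realises $\vec g$, the term $P_j[\vec L/\vec\xi]$ realises $h_j$, and $M\vec L=\play{g_i}{\vec h}$.

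Running this last play, and computing values of $\vec h$ on demand, is a deterministic procedure which terminates for every $\vec g$. It consults $\vec g$ only at roots and at successors of answers already received. If it receives a constant from $\vec g$ it stops with that result. Any other result is a constant of some $f_j$. Define $f(x)$ by running the procedure with the answers recorded in $x$. If it needs a question $q\notin E(x)$, put $f(x)=xq$ for the first such $q$. Otherwise let $f(x)$ be its result. Then $M$ realises $f$.

(2) By induction on $A$ we construct terms $R_f$, in a way which commutes with renaming constants. Let $q$ be a question of an argument $A_i$, and choose distinct constants $e_a$ for its successors $a$. Let $\vec h_q$ be the list of strategies on the arguments of $A_i$ which answers the questions in $E(q)$ as $q$ does, and has the value $e_{qd}$ at each $d$ available at $q$. If $q$ lies in the domain of $g$, then $\play{g}{\vec h_q}$ is $g(q)$ when that is a constant, and is $e_{g(q)}$ otherwise.

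Define terms $B_x$ for $x$ in the domain of $f$, longest questions first. If $f(x)$ is a constant, let $B_x$ be that constant. If $f(x)=xq$ with $q$ a question of $A_i$, put
\[
B_x=\xi_i\,\bigl(R_{\vec h_q}[B_{xqa}/e_a]_a\bigr).
\]
This does not depend on the choice of the $e_a$. Suppose that $\vec L$ realises $\vec g$ and that the play of $f$ against $\vec g$ reaches $x$. Choosing the $e_a$ fresh, we see that $B_x[\vec L/\vec\xi]$ equals $\vec g(q)$ if that is a constant, and equals $B_{xqa}[\vec L/\vec\xi]$ if $\vec g(q)=a$. Thus $R_f=\lambda\vec\xi.B_\varepsilon$ realises $f$.
\end{proof}

\section{Routings}\label{sec-routing}

This section removes terms from the problem. Say that an answer $a$ \emph{avoids} a question $p$ if $a\sqsubset p$ or $a\parallel p$. This is the condition under which one strategy can both give the answer $a$ and stop with a constant at $p$.

A \emph{routing} of $\rho$ in $\tau$ has two ingredients. The first is a map $\varphi$ from nodes of $\rho$ to nodes of $\tau$, which sends the root to the root and the children of $w$ to children of $\varphi(w)$. It need not be injective. The second is a question $p_w$ of $\varphi(w)$ for each node $w$ of $\rho$. At every node $w$ we require the following, in the forest $\For(\varphi(w))$:
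\begin{itemize}
\item[(R1)] if $u,u'$ are distinct children of $w$, then $p_u\parallel p_{u'}$;
\item[(R2)] if $u$ is a child of $w$, then every answer in $E(p_w)$ avoids $p_u$.
\end{itemize}
One may think of $p_w$ as a conversation in which $w$ identifies itself. The first condition says that siblings can be told apart. The second says that $w$ can finish its conversation without mistaking it for that of one of its children.

\begin{example}
For the retraction in the introduction, send both copies $w_1,w_2$ of $N_4$ to the node $[[N_2,N_2]]$, and their leaves to $[N_2,N_2]$. Let $s,t$ be the roots of $\For([N_2,N_2])$, with successors $s_1,s_2$ and $t_1,t_2$. The leaves of $w_1$ receive the four questions $(s,s_i,t,t_j)$, and those of $w_2$ receive $(t,t_j,s,s_i)$. Finally $p_{w_1}=(\varepsilon,(s))$ and $p_{w_2}=(\varepsilon,(t))$, and the root receives $\varepsilon$.
\end{example}

\begin{theorem}\label{thm-routing}
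There is a routing of $\rho$ in $\tau$ if and only if $\rho\ret\tau$.
\end{theorem}

Fix a constant $\bot$, and call the terms $\lambda\vec\xi.\bot$ \emph{trivial}. For each node $w$ of $\rho$ fix a fresh variable $\zeta_w$ of type $w$ and a fresh constant $e_w$. Let $Z_w$ be the list of the variables $\zeta_u$ of the children of $w$. We denote the root of $\rho$ by $*$.

\subsection{Completeness}

We first show that a variable which can be extracted from a list of terms can be extracted by a single call to one of them.

\begin{proposition}\label{prop-extract}
Let $V$, $U$, and $\vec\xi$ be disjoint lists of variables other than $\bot$, and let $\zeta\in V$. Suppose that the free variables of $\vec M$ lie in $V,\bot$, and those of $Q:o$ lie in $\vec\xi,U,\bot$. If $Q[\vec M/\vec\xi]=\zeta U$, then $M_j\vec L=\zeta U$ for some $j$ and some terms $\vec L$ with free variables in $U,\bot$.
\end{proposition}

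\begin{proof}
Obtain $\vec M^\circ$ from $\vec M$ by substituting trivial terms for $V$, and obtain $\vec M'$ by renaming $V$ to a fresh list $V'$. Among all $Q$ satisfying the hypotheses, choose one which minimises the length of the longest $\beta$-reduction from $Q[\vec M^\circ/\vec\xi]$. Any such minimiser is $\beta$-normal. Its head cannot lie in $U,\bot$, so $Q=\xi_j\vec C$. If $\vec C$ is empty we are done.

Otherwise consider $M_j(\vec C[\vec M'/\vec\xi])$. Renaming $V'$ back to $V$ makes it equal to $\zeta U$, so its $\beta\eta$-normal form is $\zeta U$ or $\zeta'U$. In the first case, substitute trivial terms for $V'$ and take $\vec L=\vec C[\vec M^\circ/\vec\xi]$.

In the second case, substitute trivial terms for $V$ and then rename $V'$ to $V$. This shows that $M_j^\circ\vec C$ satisfies the hypotheses on $Q$. It is also a minimiser, since substituting $\vec M^\circ$ for $\vec\xi$ in it and in $Q$ gives identical terms. But it is not $\beta$-normal, because $M_j^\circ$ has a function type and has only $\bot$ free. So this case does not arise.
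\end{proof}

Now let $F,G$ witness $\rho\ret\tau$. Substituting trivial terms, we may suppose that only $\bot$ is free in them. Working away from the root, we construct for each $w$ a node $\varphi(w)$, a term $H_w$ of type $\varphi(w)$, and a list $\vec M_w=(M_{w,t})$ indexed by the children $t$ of $\varphi(w)$, such that
\begin{equation}\label{eq-system}
H_w\vec M_w=\zeta_wZ_w .
\end{equation}
The free variables of $\vec M_w$ will lie in $Z_w,\bot$. Those of $H_w$ will be among $\bot$ and the variables of $w$ and its siblings.

At the root take $H_*=F\zeta_*$. Proposition~\ref{prop-extract}, for the one-term list $H_*$ and $Q=G\xi Z_*$, gives $\vec M_*$. Suppose that \eqref{eq-system} holds at $w$, and let $u$ be a child of $w$. Substitute $\lambda Z_w.\zeta_uZ_u$ for $\zeta_w$, and trivial terms for the variables of the siblings of $w$. We get $H'\vec M_w=\zeta_uZ_u$, where the free variables of $H'$ lie in $Z_u,\bot$. Proposition~\ref{prop-extract} with $Q=H'\vec\xi$ now gives a child $\varphi(u)$ of $\varphi(w)$ and a list $\vec M_u$ for which \eqref{eq-system} holds at $u$, with $H_u=M_{w,\varphi(u)}$.

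Next substitute $\lambda\vec\xi.e_u$ for every $\zeta_u$. The lists $\vec M_w$ become plain. By Proposition~\ref{prop-real} they realise lists of strategies $\vec g_w$, whose constants are among $\bot$ and the $e_u$ with $u$ a child of $w$. For each such child, \eqref{eq-system} gives
\[
\play{g_{w,\varphi(u)}}{\vec g_u}=e_u .
\]
Since $e_u$ is not a value of $\vec g_u$, this play stops at a question $p_u$ with $\vec g_w(p_u)=e_u$. Put $p_*=\varepsilon$.

Two distinct questions at which $\vec g_w$ has constant values are incomparable and do not conflict. This gives (R1). The answers in $E(p_w)$ are values of $\vec g_w$. Such a value neither extends nor conflicts with a question at which $\vec g_w$ has a constant value. This gives (R2), and establishes:

\begin{proposition}
If $\rho\ret\tau$ then there is a routing of $\rho$ in $\tau$.
\end{proposition}

\subsection{Soundness}

Conversely, take a routing. Let $S_w$ be the set of answers which are entries of $p_w$ or prefixes of $p_u$ for some child $u$ of $w$. By (R1) and (R2), this set has no conflicts and none of its members extends any such $p_u$. Define strategies $\vec g_w$ on the arguments of $\varphi(w)$ as follows. At a question with a successor in $S_w$, give that successor. At $p_u$ give $e_u$. At any other question of the domain give $\bot$.

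The play of $g_{w,\varphi(u)}$ against $\vec g_u$ follows $p_u$ and yields $e_u$. So Proposition~\ref{prop-real} gives plain terms $\vec R_w$ with
\begin{equation}\label{eq-plain}
R_{w,\varphi(u)}\vec R_u=e_u .
\end{equation}
The constants of $R_{w,t}$ are among $\bot$ and the $e_u$ for children $u$ of $w$ with $\varphi(u)=t$. Starting at the leaves of $\rho$, define
\begin{align*}
D_w&=\lambda\vec\xi.\;\zeta_w\,\bigl(\lambda Z_u.\,\xi_{\varphi(u)}\vec M_u\bigr)_{u}
   &&\text{of type }\varphi(w),\\
M_{w,t}&=\lambda\vec\xi.\;(R_{w,t}\,\vec\xi)\,[D_u\vec\xi/e_u]_{\varphi(u)=t}
   &&\text{of type }t,
\end{align*}
where $u$ ranges over children of $w$. The free variables of $D_w$ lie in $\zeta_w,\bot$, and those of $\vec M_w$ lie in $Z_w,\bot$.

We claim that \eqref{eq-plain} remains true with $\vec M_u$ in place of $\vec R_u$. Define $\vec M^\kappa_u$ like $\vec M_u$, but with fresh variables $\kappa_v$ in place of the $D_v$, for the children $v$ of $u$. Substituting $\lambda\vec\xi.e_v$ for each $\kappa_v$ turns $\vec M^\kappa_u$ into $\vec R_u$. Hence the normal form of $R_{w,\varphi(u)}\vec M^\kappa_u$ cannot have a head $\kappa_v$, and must be $e_u$. Substituting $D_v$ for $\kappa_v$ proves the claim.

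As $\vec M_u$ contains none of the constants $e_{u'}$, it follows that $M_{w,\varphi(u)}\vec M_u=D_u\vec M_u$. By induction from the leaves,
\[
D_w\vec M_w=\zeta_w(\lambda Z_u.\,D_u\vec M_u)_u=\zeta_w(\lambda Z_u.\,\zeta_uZ_u)_u=\zeta_wZ_w .
\]
Thus $F=\lambda\zeta_*.D_*$ and $G=\lambda\xi Z_*.\,\xi\vec M_*$ are a coder and a decoder. We obtain:

\begin{proposition}
If there is a routing of $\rho$ in $\tau$ then $\rho\ret\tau$.
\end{proposition}

The two directions together give Theorem~\ref{thm-routing}.

\section{Short routings}\label{sec-short}

Positions can be extremely long, so Theorem~\ref{thm-routing} does not by itself give a useful bound. In this section $n$ is the size of $\rho$ and $r$ is the rank of $\tau$.

\begin{theorem}\label{thm-short}
If there is a routing of $\rho$ in $\tau$, then there is one with $|p_w|\le 24n^3r^2$ for every $w$.
\end{theorem}

The case $r=0$ is immediate, so assume $r\ge1$. Siblings are told apart by questions which they answer differently, and few such questions are needed. The difficulty is that these questions may themselves be long. We shall show that a long question always passes many earlier opportunities to tell the siblings apart, and that the rest of the routing can obstruct only a few of them.

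\subsection{Narrow paths and branchings}

A position is \emph{live} if it has a successor, and \emph{branching} if it has at least two. An answer $xq$ is live, or branching, exactly when $q$ is. A \emph{path} with $m$ steps is a sequence $z_0,\ldots,z_m$ in which each $z_{i+1}$ is a successor of $z_i$. It is \emph{narrow} if no $z_i$ with $i<m$ has a live successor other than $z_{i+1}$.

\begin{proposition}\label{prop-narrow}
In a type of rank at most $h$, a narrow path has at most $3h$ steps.
\end{proposition}

\begin{proof}
Use induction on $h$; the type $o$ has only one position. Discard at most two steps so that the path starts and ends at questions. If any steps remain, let $q_1,a_1,\ldots,q_l,a_l$ be the entries added along them.

Each $q_{i+1}$ is live. By narrowness it was not available when $q_i$ was asked, so it is a successor of $a_i$. These entries therefore form a path in an argument type. That path is narrow, since another live successor of a $q_i$, or of an $a_i$ with $i<l$, would give another live successor on the original path. It has at most three steps fewer than the original.
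\end{proof}

\begin{proposition}\label{prop-near}
Let $z$ be a position in a type of rank at most $h$. If $z$ extends to a branching question, then it extends to one of length at most $|z|+2h$. The same holds for branching answers.
\end{proposition}

\begin{proof}
We prove both statements by induction on $h$. The type $o$ has no branching positions. Let $z'$ be a shortest extension of the required kind. We may suppose that $z'\ne z$. Let $x$ be the first question with $z\sqsubseteq x\sqsubseteq z'$, so that $|x|\le|z|+1$. We may also suppose that $x\ne z'$.

If $z'$ is an answer, its last entry is a branching question which extends some $q$ available at $x$. By induction $q$ extends to a branching question $c$ within $2(h-1)$ steps. Then $x[c]$ is a branching answer of length at most $|z|+2h$.

If $z'$ is a question, then by minimality exactly one question is available at $x$ and at each later question before $z'$. By Proposition~\ref{prop-basic}(2), the entries added after $x$ form a path from some $q$ available at $x$ to an answer, and the successors of that answer are the questions available at $z'$. So that answer is branching. By induction $q$ extends to a branching answer $a$ within $2(h-1)$ steps. Then $x[a]$ is a branching question of length at most $|z|+2h$.
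\end{proof}

\subsection{Leaving a long question}

We can now locate the opportunities. In the application, the set $X$ below will consist of the questions assigned to the grandchildren of the siblings.

\begin{proposition}\label{prop-leave}
Let $c$ be a branching question of a type $A$ of rank at most $r$, and let $X\subseteq\For(A)$. Let $I$ be a path of prefixes of $c$ which starts at a question and has $4r$ steps. Suppose that no entry added along $I$ lies in $X$ or has a successor in $X$. Then some position $y$ of $I$, other than the last, satisfies one of the following.
\begin{itemize}
\item[(a)] It is a question, and some live $q\notin X$ is available at $y$ with $yq\not\sqsubseteq c$.
\item[(b)] It is an answer, and it has a successor $y'\not\sqsubseteq c$ which extends to a branching question within $2r$ steps.
\end{itemize}
\end{proposition}

\begin{proof}
Write the questions of $I$ as $x_0,\ldots,x_{2r}$, with $x_i=x_{i-1}q_ia_i$, and suppose that (a) never holds. Let $1\le i<2r$. The question $q_{i+1}$ is live and outside $X$, so it is not available at $x_{i-1}$. Hence it is a successor of $a_i$. No other successor of $a_i$ is live, since it would give (a) at $x_i$.

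Thus $q_1,a_1,\ldots,q_{2r},a_{2r}$ is a path with $4r-1$ steps in an argument of $A$. By Proposition~\ref{prop-narrow} it is not narrow. So some $q=q_i$ has a live successor $a'\ne a_i$. Put $y=x_{i-1}q$ and $y'=ya'$. By Proposition~\ref{prop-near}, it suffices to extend $y'$ to any branching question.

Suppose that a question other than $q$ is available at $x_{i-1}$. It is still available at $y'$, and so is a successor of $a'$. Then $y'$ itself is branching.

Suppose instead that only $q$ is available at $x_{i-1}$. Then every question available at $c$ extends $a_i$. There are at least two of these, and they are parallel, so their longest common prefix is a branching answer extending $q$. Let $d$ be the last entry of that answer. It is a branching question, and it extends some $d_0$ available at $q$.

Write $a'=qs$, where $s$ is live and available at $q$. We extend $a'$ to a branching answer $b$. If $s=d_0$, take $b=q[d]$. Otherwise choose a successor $s'$ of $s$. The question $d_0$ is still available at $qss'$, and we take $b=(qss')[d]$. In both cases all successors of $b$ are available at $y'[b]$, which is therefore a branching question.
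\end{proof}

\subsection{Separating siblings}

Put $K=12nr$. The next proposition rebuilds the questions of a set of siblings. It may also alter the questions of their children.

\begin{proposition}\label{prop-separate}
In a routing, let $W$ be a set of $m\ge1$ siblings with the same image $t$. Let $x$ be a question of $t$ with $E(x)\subseteq E(p_w)$ for all $w\in W$. Let $\ell\ge0$ be even and greater than the length of every entry of $x$. Then the questions of the members of $W$ and of their children can be replaced by questions $p'$ such that:
\begin{enumerate}
\item the $p'_w$, for $w\in W$, extend $x$ and are pairwise parallel;
\item conditions \textup{(R1)} and \textup{(R2)} hold at the members of $W$ and at their children;
\item for $w\in W$, every entry of $p'_w$ has length less than $\ell+mK$, and
\[
|p'_w|\le|x|+m(\ell+mK).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Use induction on $m$. For $m=1$ take $p'_w=x$ and leave the children alone.

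Let $m\ge2$. By (R1), the longest common prefix of the $p_w$ is an answer. Let $c$ be its last entry, a question of some child $s$ of $t$. Each $p_w$ continues with a successor $a_w$ of $c$, and the $a_w$ are not all equal. So $c$ is branching and $c\notin E(x)$.

Suppose that $|c|<\ell+8nr$. For each $a$ among the $a_w$, apply the induction hypothesis to $\{w:a_w=a\}$, the question $x[a]$, and the bound $\ell+K$. These applications alter disjoint sets of nodes. The $x[a]$ are distinct successors of the answer $x[c]$, so they are parallel. Since $|x[a]|\le|x|+\ell+K$, all three conclusions follow.

From now on suppose that $|c|\ge\ell+8nr$. In this case we separate all of $W=\{w_1,\ldots,w_m\}$ directly.

\smallskip
\noindent[Choosing the opportunities.] Let $U$ be the set of children of members of $W$, and $V$ the set of children of members of $U$. Let $X$ consist of those $p_v$, for $v\in V$, which lie in $\For(s)$. Cut the path of prefixes of $c$ between lengths $\ell$ and $\ell+8nr$ into $2n$ blocks of $4r$ steps. Discard a block if either:
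\begin{itemize}
\item one of its answers is the longest common prefix of $c$ and some $p_u$ with $u\in U$; or
\item an entry added along it lies in $X$ or has a successor in $X$.
\end{itemize}
At most $|U|+2|V|$ blocks are discarded. Since $m+|U|+|V|\le n$, at least $m-1$ remain.

Apply Proposition~\ref{prop-leave} to $m-1$ remaining blocks, obtaining prefixes $y_1\sqsubset\cdots\sqsubset y_{m-1}$ of $c$. For each $j$ we choose a question $z_j\sqsupseteq y_j$ and two distinct successors $a_j,b_j$ of it. In case (a), let $z_j=y_j$, let $a_j$ be its successor on $c$, and let $b_j=y_jq$ for the question $q$ provided. In case (b), let $z_j$ be the branching question provided, and take any two of its successors. All these answers have length at most $\ell+8nr+2r+1$, which is less than $\ell+K$.

\smallskip
\noindent[The new questions for $W$.] Put
\[
x_0=x,\qquad x_j=x_{j-1}[a_j],\qquad p'_{w_j}=x_{j-1}[b_j]\quad(1\le j<m),
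\qquad p'_{w_m}=x_{m-1}.
\]
To justify these definitions, observe that
\begin{equation}\label{eq-before}
\text{every entry of $x_{j-1}$ is a proper prefix of $y_j$ or parallel to $y_j$.}
\end{equation}
Indeed, an entry of $x$ is shorter than $y_j$ and does not conflict with $c$. Any other entry is a prefix of some $a_i$ with $i<j$. It is then a proper prefix of $y_j$, or else it leaves $c$ at an answer $y_i\sqsubset y_j$.

By \eqref{eq-before}, $z_j$ lies outside $E(x_{j-1})$ and conflicts with none of its members. So $x_j$ and $p'_{w_j}$ are distinct successors of the answer $x_{j-1}[z_j]$. This proves (1). Each $p'_w$ adds to $x$ the prefixes of fewer than $m$ answers, each shorter than $\ell+K$. This proves (3).

\smallskip
\noindent[Comparison with the old children.] Let $u$ be a child of $w\in W$. As $a_w$ avoids $p_u$, we have $c\sqsubset p_u$ or $c\parallel p_u$. So the answers which are prefixes of $c$ avoid $p_u$, as do the answers in $E(x)$.

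Consider an answer which leaves $c$ at a $y_j$ of case (b). If $p_u$ lies in another tree, the answer is parallel to it. Otherwise, by the choice of blocks, $p_u$ either leaves $c$ at an earlier answer or follows $c$ beyond $y_j$. Again the answer is parallel to $p_u$.

Thus every answer in $E(p'_w)$ avoids $p_u$, with one possible exception. The exception is $b_j$, when $w=w_j$ and $y_j$ is of case (a). Only the children of such nodes $w_j$ will be altered.

\smallskip
\noindent[The new questions for the children.] Fix such a $j$, and write $y=y_j$ and $b_j=yq$. For a child $u$ of $w_j$, either $y\sqsubset p_u$ or $y\parallel p_u$. In the second case leave $p_u$ alone. In the first case we make $u$ ask $q$ immediately after $y$.

The answer $a^u$ to $q$ is chosen as follows. If $q\in E(p_u)$, take the answer recorded in $p_u$. Otherwise, if $q\sqsubset p_v$ for a child $v$ of $u$, take the successor of $q$ on $p_v$; by (R1) at $u$ this does not depend on $v$. Failing both, take any successor of the live question $q$. Let $p'_u$ be $y\,q\,a^u$ followed by the rest of $p_u$, from which the pair $q\,a^u$ is deleted if it occurs. As $q$ is available at $y$, this is a question.

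Condition (R2) now holds at $w_j$. By \eqref{eq-before}, every answer in $E(p'_{w_j})$ is a prefix of $yq$ or parallel to $y$, so it avoids the altered questions. The unaltered questions are parallel to $y$, hence also to the exceptional answer $yq$.

For (R1) at $w_j$, the same remark deals with one altered and one unaltered child. Let $u,u'$ both be altered. If $a^u\ne a^{u'}$, their new questions have longest common prefix $yq$, which is an answer. Suppose that $a^u=a^{u'}$. The old questions agree up to an entry $d$ which they answer differently, and $d\ne q$. The new questions still agree up to $d$ and answer it differently. So they are parallel.

Condition (R1) at an altered child $u$ is unaffected. For (R2), the only answer which can be new in $E(p'_u)$ is $a^u$, and then $q\notin E(p_u)$. Let $v$ be a child of $u$. The question $q$ is a root, or a successor of an answer in $E(p_u)$, which avoids $p_v$. Hence $q\sqsubseteq p_v$ or $q\parallel p_v$. Also $q\ne p_v$, because $q\notin X$. By its choice, $a^u$ is then a prefix of $p_v$ or parallel to it. This proves (2).
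\end{proof}

\subsection{Shortening a routing}

It remains to apply this one level at a time. Put $L_d=dnK$, an even number. We arrange, successively for $d=0,1,\ldots$, that every node $w$ of depth $d$ satisfies
\begin{equation}\label{eq-level}
|p_w|\le 2nL_d,\qquad\text{and every entry of $p_w$ is shorter than $L_d$.}
\end{equation}
Stage $d$ will alter only nodes of depths $d$ and $d+1$. At stage $0$ replace $p_*$ by $\varepsilon$.

Let $d\ge1$. Nodes of depth $d$ with $|p_w|\le L_{d-1}$ already satisfy \eqref{eq-level}, and we leave them alone. Partition the others according to their parent, their image, and the prefix $x$ of $p_w$ of length $L_{d-1}$. Apply Proposition~\ref{prop-separate} to each class, with this $x$ and with $\ell=L_{d-1}$. This gives \eqref{eq-level} at depth $d$, and preserves (R1) and (R2) at depths $d$ and $d+1$.

We must also check the conditions at depth $d-1$. The first $L_{d-1}$ entries of every question at depth $d$ are unchanged. Siblings in one class have parallel questions by construction. Any other two siblings with the same image already differed within their first $L_{d-1}$ entries, so their questions remain parallel. This gives (R1). An answer entry of the parent's question is shorter than $L_{d-1}$, so whether it avoids $p_w$ depends only on the unchanged prefix. This gives (R2).

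As $\varphi$ preserves depth, the process ends by stage $r$. Every question then has length at most $2nL_r=24n^3r^2$, which proves Theorem~\ref{thm-short}.

\section{Complexity}\label{sec-complexity}

We now collect the parts of Theorem~\ref{thm-main}.

\subsection{The upper bound}

Positions are nested sequences, so we store them with sharing. Let $S$ be a prefix-closed set of positions. The entries of members of $S$ are exactly the last entries of its nonempty members. They therefore form a set with at most $|S|$ elements, which is again prefix closed.

Start with the prefixes of the questions of a routing given by Theorem~\ref{thm-short}, and pass to entries repeatedly. In all we meet at most $(r+1)n(24n^3r^2+1)$ positions. Record each by its node of $\tau$ and, if it is nonempty, by pointers to its predecessor and its last entry.

The certificate is this table, the map $\varphi$, and a pointer to each $p_w$. A verifier merges duplicate records, starting at the deepest nodes of $\tau$. It can then check in polynomial time that every record is a position and that (R1) and (R2) hold. With Theorem~\ref{thm-routing} this gives:

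\begin{proposition}
The relation $\ret$ is in NP.
\end{proposition}

\subsection{The lower bound}

The only question of $N_l$ is $\varepsilon$, and this includes $N_0=o$. So by (R1), at most one member of a set of siblings can be sent to a given node $N_l$. In particular, the conditions at a node $N_k$ sent to $N_l$ can be met exactly when $k\le l$.

This settles the case of low rank. If $\tau=[N_{l_1},\ldots,N_{l_s}]$, then $\rho$ is a retract exactly when it has the form $[N_{k_1},\ldots,N_{k_m}]$ and some injection $\iota$ satisfies $k_i\le l_{\iota(i)}$ for all $i$. Sorting decides this.

At rank three we use set cover, which is NP-complete~\cite{Karp}. An instance consists of subsets $S_1,\ldots,S_s$ of $\{1,\ldots,m\}$, with $m,s\ge1$, and a number $k\le s$. It asks whether $k$ of the subsets cover the whole set. For $1\le h\le m+1$ put
\[
l(j,h)=\max\bigl(\{m\}\cup\{2m+1-i: i\in S_j,\ i\ge h\}\bigr).
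\]
Let $T_j=[N_{l(j,1)},\ldots,N_{l(j,m+1)}]$, and let $C_i$ be the type with $i$ arguments, all equal to $N_{2m+1-i}$. Define
\[
\tau=[T_1,\ldots,T_s],\qquad
\rho=[C_1,\ldots,C_m,\underbrace{N_{m+1},\ldots,N_{m+1}}_{s-k}].
\]
Both types have rank three and polynomial size. The number $l(j,h)$ does not increase with $h$. So the arguments of $C_i$ fit injectively into those of $T_j$ exactly when $l(j,i)\ge2m+1-i$, that is, exactly when $i\in S_j$.

Suppose that there is a routing, and that a copy $w$ of $N_{m+1}$ in the displayed list is sent to $T_j$. Its children occupy all $m+1$ roots of $\For(T_j)$. No answer avoids the root of its own tree, so (R2) forces $p_w=\varepsilon$. By (R1), no sibling of $w$ is sent to $T_j$. Hence the $C_i$ are sent to at most $k$ of the $T_j$, and the corresponding sets form a cover.

Conversely, take a cover by $k$ sets. Send the $s-k$ copies of $N_{m+1}$ to the other $T_j$, one to each, with their leaves mapped bijectively to the arguments. Send $C_i$ to some $T_j$ of the cover with $i\in S_j$, using the first $i$ arguments of $T_j$ and mapping leaves injectively. The last argument of $T_j$ is $N_m$ and is unused. Give $C_i$ the question which consists of the root of that argument followed by its $i$th successor. Give every other node the empty question. Then (R1) and (R2) hold. We have proved:

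\begin{proposition}
Deciding $\rho\ret\tau$ takes polynomial time when $\tau$ has rank at most two, and is NP-hard when both types have rank three.
\end{proposition}

\subsection{Closed terms}

Call a type \emph{inhabited} if it has a closed term. We recall the familiar test for one atom~\cite{BDS}. Let $A=[A_1,\ldots,A_k]$. If some $A_i\to o$ is inhabited then so is $A$, and if every $A_i$ is inhabited then so is $A\to o$. By induction one of $A$ and $A\to o$ is inhabited, and only one, since $o$ is not. So $A$ is inhabited exactly when some $A_i$ is not, and this can be tested in polynomial time.

\begin{proposition}
There are a closed coder and decoder for $\rho$ and $\tau$ if and only if $\rho\ret\tau$ and both $\rho\to\tau$ and $\tau\to\rho$ are inhabited.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Conversely, take a coder $F$ and decoder $G$ with only $\bot$ free. For fresh variables $\kappa:\rho\to\tau$ and $\kappa':\tau\to\rho$ put
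\[
F'=\lambda\vec\xi.\,(F\vec\xi)[\kappa\vec\xi/\bot],\qquad
G'=\lambda\vec\xi.\,(G\vec\xi)[\kappa'\vec\xi/\bot],
\]
where each body has type $o$. Substituting trivial terms for $\kappa,\kappa'$ recovers $F,G$. If either variable occurred in the long normal form of $G'\circ F'$, its outermost occurrences would leave $\bot$ in the long normal form of $G\circ F$. So neither occurs, and $G'\circ F'$ is the identity. Now substitute closed terms for $\kappa$ and $\kappa'$.
\end{proof}

Both upper bounds therefore hold for closed terms. In the reduction from set cover no $C_i$ or $T_j$ is inhabited. So $\rho$ and $\tau$ are both inhabited, and the lower bound holds as well. This completes the proof of Theorem~\ref{thm-main}.

\section{Conclusion}

The upper bound came from two translations:
\[
\text{retraction}\quad\overset{\S\ref{sec-routing}}{\Longleftrightarrow}\quad
\text{routing}\quad\overset{\S\ref{sec-short}}{\Longleftrightarrow}\quad
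\text{routing of polynomial size}.
\]
Over one atom, then, allowing the coder and decoder to reuse variables gives more retractions but leaves the complexity where Schubert found it for affine terms. The proof of soundness also constructs a coder and decoder from the certificate. We have not shown that these terms have polynomial size, nor tried to optimise the bound of Theorem~\ref{thm-short}.

We make no claim about types with several atoms. The single atom is essential to our argument, since we freely put the result of one call in place of the result of another. Indeed, with atoms $a$ and $b$, the type $b\to a$ is a retract of $((b\to a)\to a)\to a$ although $b$ is not a retract of $(b\to a)\to a$~\cite{RU}. So even the first ingredient of a routing, the map from arguments to arguments, would have to change.

\end{document}
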